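\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\vt}{\vartheta}
\newcommand{\Str}{\mathrm{Str}}

\title{Stringy corrections to the hydrodynamics of the D1-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the supergravity approximation, the $1+1$ dimensional $SU(N)$ Yang-Mills theory of the D1-brane has a ratio of bulk viscosity to entropy density $\xi/s=1/4\pi$. We evaluate the correction of order $\alpha'^3$ to this ratio, including the Ramond-Ramond couplings and the full dependence on the string coupling. In the planar limit we find $4\pi\xi/s=1+0.957\,(T/\sqrt\lambda)^{3/2}$. In the regime dual to the fundamental string we find $4\pi\xi/s=1+0.288\,(\sqrt\lambda/NT)^3+393/(128N)$. The coefficients are obtained in closed form, and a single lattice sum interpolates between the two regimes. As checks, our formulae reproduce the known correction to $\eta/s$ of ${\cal N}=4$ Yang-Mills, and the tree-level correction for the fundamental string is recovered from the sigma-model action.
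\end{abstract}

\section{Introduction}

Transport coefficients of gauge theories with a gravity dual often take universal values in the supergravity approximation. The best known example is the ratio $\eta/s=1/4\pi$ of shear viscosity to entropy density \cite{KSS}. Stringy corrections show how a given theory departs from such a value as its coupling is lowered. For ${\cal N}=4$ Yang-Mills the leading correction is \cite{BLS,Buchel08}
\begin{equation}\label{n4}
4\pi\frac{\eta}{s}=1+15\,\zeta(3)\,\lambda^{-3/2}.
\end{equation}

In one spatial dimension viscous transport is governed by the bulk viscosity $\xi$ alone. David, Mahato and Wadia \cite{DMW} evaluated it for the $SU(N)$ theory with 16 supercharges that lives on D1-branes. With $\lambda=g_{YM}^2N$, this theory is dual to the black D1-brane and to the black fundamental string, respectively, in the regimes
\begin{equation}\label{regimes}
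(i)\ \ \sqrt\lambda\,N^{-2/3}\ll T\ll\sqrt\lambda,\qquad
(ii)\ \ \sqrt\lambda\,N^{-1}\ll T\ll\sqrt\lambda\,N^{-2/3}.
\end{equation}
In both regimes they found $v_s^2=1/2$ for the speed of sound and $\xi/s=1/4\pi$. This continues the results of \cite{MT} for D$p$-branes to $p=1$. The same value follows from generalized dimensional reduction \cite{KS} and from the horizon formula of \cite{EO}, and it persists at finite R-charge \cite{DMTW}.

All of these are two-derivative results, and to our knowledge no string correction to this viscosity has been evaluated. The difficulty is that the Ramond-Ramond flux and the running dilaton of the D1-brane contribute at the same order as the $R^4$ term. The required couplings were obtained only recently, by Herderschee, Ivo, Lin and Wang \cite{HILW1,HILW2}. They have been applied to free energies \cite{HILW1,HILW2,eight} and to the shear viscosity of mass deformations of ${\cal N}=4$ Yang-Mills \cite{Buchel26}.

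In this paper we evaluate $\xi/s$ for the D1-brane theory at order $\alpha'^3$. The result, equation (\ref{main}), covers both regimes and the crossover between them. Let
\begin{equation}\label{epsdef}
\epsilon=\left(\frac{T}{12\sqrt{\pi\lambda}}\right)^{3/2}.
\end{equation}
In regime $(i)$ we find, up to D-instanton terms,
\begin{align}\label{res1}
4\pi\frac{\xi}{s}&=1+\frac{21\,(22289+22755\ln2)}{10240}\,\zeta(3)\,\epsilon
+\frac{334532-102165\ln2}{2^{21}\pi^2N^2\,\epsilon}\\
&\simeq1+0.957\left(\frac{T}{\sqrt\lambda}\right)^{3/2}+\frac{1.250}{N^2}\left(\frac{\sqrt\lambda}{T}\right)^{3/2}.\nonumber
\end{align}
In regime $(ii)$ the leading terms are
\begin{equation}\label{res2}
4\pi\frac{\xi}{s}=1+\frac{100275}{128}\,\zeta(3)\left(\frac{3\sqrt\lambda}{8\pi^{3/2}NT}\right)^3+\frac{393}{128N}.
\end{equation}
All four corrections are positive. Thus the two regimes, which cannot be told apart by $\xi/s$ in supergravity, have corrections with opposite trends in the temperature.

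We work with the lift of the solution to eleven dimensions, where it is Ricci-flat. The dissipative part of the correlator is extracted by a version of the pole method of Paulos \cite{Paulos}. This method was used for the shear mode with the action of \cite{HILW2} in \cite{Buchel26}, and horizon formulae for the bulk viscosity of five-dimensional higher-derivative models were given in \cite{BCE}. Our perturbation enters the action without derivatives as well as with them, so the horizon residue must be supplemented by a radial integral. We derive the formula that we need.

The paper is organized as follows. Section 2 describes the background and the eight-derivative action. Section 3 identifies the bulk field that enters the Kubo formula. In section 4 we express its correlator through a family of static Ricci-flat metrics and evaluate the action on this family. Section 5 contains the result for $\xi/s$, the corrected sound mode and three checks. Appendices A and B contain the algebra of the eight-derivative action.

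\section{Gauge/gravity duality for the D1-brane at order $\alpha'^3$}

In this section we fix our conventions and state the action on which the calculation rests.

\subsection{The background and its lift}

The near horizon geometry of the black D1-brane in the string frame is \cite{IMSY}
\begin{gather}
ds^2=\frac{r^3}{L^3}(-f\,dt^2+dz^2)+\frac{L^3}{r^3}\left(\frac{dr^2}{f}+r^2d\Omega_7^2\right),\qquad e^\phi=g_s\frac{L^3}{r^3},\\
f=1-u,\qquad u=\frac{r_0^6}{r^6},\qquad L^6=2^6\pi^3\lambda\,\alpha'^4,\qquad T=\frac{3r_0^2}{2\pi L^3},\nonumber
\end{gather}
with $g_s=2\pi\alpha'g_{YM}^2$ as in \cite{DMW}. At the horizon the sphere has radius $R_h$, where $R_h^2=L^3/r_0$. The corrections are controlled by
\begin{equation}\label{params}
\left(\frac{\alpha'}{R_h^2}\right)^3=\epsilon,\qquad \tau\equiv e^{-\phi(r_0)}=32\pi^2N\epsilon .
\end{equation}
Regime $(i)$ has $\tau\gg1$ and regime $(ii)$ has $\tau\ll1$. In the latter the expansion parameter is the S-dual of $\epsilon$,
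\begin{equation}\label{sdual}
\frac{\epsilon}{\tau^3}=\left(\frac{3\sqrt\lambda}{8\pi^{3/2}NT}\right)^3 .
\end{equation}

We shall need only configurations independent of $z$. We may therefore put $z$ on a circle of length $L_z\gg1/T$, T-dualize along it, and lift to eleven dimensions. After constant rescalings and a linear change of coordinates, the metric is
\begin{equation}\label{lift}
ds_{11}^2=-f\,dt^2+dx^2+dy^2+\frac{dr^2}{f}+r^2d\Omega_7^2 .
\end{equation}
Points are identified along the lattice of Killing vectors
\begin{equation}\label{lattice}
k=m\,\ell\,(\partial_t+\partial_x)+n\,\ell\tau\,\partial_y,\qquad m,n\in\mathbb Z,
\end{equation}
whose norms are $k^2=\ell^2(m^2u+n^2\tau^2)$. The time of the gauge theory is proportional to $\tilde t=t-x$. Reduction on the torus gives a static black hole, since
\begin{equation}
-f\,dt^2+dx^2=-\frac fu\,d\tilde t^{\,2}+u\left(dx-\frac fu\,d\tilde t\right)^2 .
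\end{equation}
From now on $r_0$ is measured with the metric (\ref{lift}). The relation $\alpha'=2\pi\ell_p^3/\ell$ at the horizon then gives
\begin{equation}\label{eps11}
\epsilon=\frac{(2\pi)^3\ell_p^9}{\ell^3r_0^6}.
\end{equation}

\subsection{The eight-derivative action}

With $16\pi G_{11}=(2\pi)^8\ell_p^9$, the action for metrics invariant under the torus is
\begin{gather}\label{action}
S=\frac1{16\pi G_{11}}\int d^{11}x\sqrt{-g}\,(R+L_8),\qquad
L_8=\frac{\pi^3\ell_p^9}{2}\sum_{k\neq0}\frac{\Lambda(k)}{|k|^3},\\
\label{Lambda}
\Lambda=\frac1{48}\Str\left[(E-A^2)^3(E-9A^2)\right],\\
E=-\frac14R_{IJKL}J^{IJ}J^{KL},\qquad A=\frac{\nabla_Ik_J}{2|k|}J^{IJ}.\nonumber
\end{gather}
Here $J^{IJ}$ are the Lorentz generators, and $\Str$ is the supertrace over the fields and ghosts of eleven-dimensional supergravity. The term $L_8$ is defined up to terms that vanish on Ricci-flat metrics.

For a single circle, (\ref{action}) is equation (3.5) of \cite{HILW1}. It is the complete tree-level $\alpha'^3$ action for the metric, dilaton and Ramond-Ramond one-form of type IIA theory. After T-duality, the terms with $n=0$ therefore give the tree-level action in the frame of the D1-brane, and those with $m=0$ give it in the frame of the fundamental string.

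The heat kernel derivation of \cite{HILW1} treats each winding vector separately, so on a torus it gives the sum over the lattice. This is the sum over $SL(2,\mathbb Z)$ images of the tree-level term, which is the form taken by the protected eight-derivative couplings of type IIB theory \cite{GGV,GS}. We take (\ref{action}) as our starting point. The two coefficients proportional to $\zeta(3)$ in (\ref{res1}) and (\ref{res2}) rely only on the single-circle result.

The omitted term with $k=0$ is suppressed by $1/L_z^2$. Couplings with more derivatives, and loops of massless fields, carry additional powers of the curvature in string units and are also left out. In particular, $\xi$ is the viscosity of classical large-$N$ hydrodynamics. It does not include the hydrodynamic fluctuations which, at finite $N$ in $1+1$ dimensions, dominate at the very lowest frequencies \cite{DFKW}.

\section{Hydrodynamics and the Kubo formula in $1+1$ dimensions}

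At zero chemical potential, the sound mode and the bulk viscosity are given by
\begin{gather}\label{sound}
\omega=\pm v_sq-\frac{i\,\xi}{2Ts}\,q^2,\qquad v_s^2=\frac{d\ln T}{d\ln s},\\
\label{kubo}
\xi=-\lim_{\omega\to0}\frac1\omega\,{\rm Im}\,G_{zz,zz}(\omega,q=0),
\end{gather}
where $G_{zz,zz}$ is the retarded correlator of $T_{zz}$. The source for $T_{zz}$ at $q=0$ is a time-dependent length $L_z$.

To find the dual field, we write the eleven-dimensional metric as
\begin{equation}\label{kk}
ds_{11}^2=e^{\psi/6}ds_{10}^2+e^{-4\psi/3}dy^2 .
\end{equation}
The two-derivative Lagrangian becomes $R_{10}-\frac12(\partial\psi)^2$, and $-\psi$ is the dilaton of the type IIA theory obtained by reducing on $y$. The coupling of that theory is proportional to $1/(g_{YM}L_z)$ \cite{DVV}. Apart from $N$, the product $g_{YM}L_z$ is the only dimensionless parameter of the gauge theory.

A boundary value of $\psi$ at fixed asymptotic $ds_{10}^2$ therefore amounts to $\delta\ln L_z=\psi$ at fixed $g_{YM}$, together with a rescaling of time. It couples to $\int dz\,T_{zz}$ plus a multiple of the Hamiltonian. The Hamiltonian is conserved and drops out of the retarded commutator. Hence the retarded function $G_\psi$ of the operator dual to $\psi$ satisfies
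\begin{equation}\label{kubo2}
{\rm Im}\,G_\psi(\omega)=-\omega\,\xi L_z+O(\omega^3).
\end{equation}

\section{The bulk channel in gravity}

In this section we compute (\ref{kubo2}) to first order in $L_8$. We shall see that the corrected background is never needed explicitly.

\subsection{The quadratic action for the perturbation}

At leading order $\psi$ vanishes on the background, and its fluctuation does not mix with $ds_{10}^2$. A source for $\psi$ therefore perturbs $ds^2_{10}$ at first order in $L_8$, and this acts back on $\psi$ only at second order. The counting is uniform as $\omega\to0$, because the only other propagating field in this sector is the radius of the sphere, which has positive mass squared. It suffices to keep the part of the action quadratic in $\psi$, with its two-derivative term evaluated on the corrected metric.

Let $\cA$ be the horizon area of the corrected $ds^2_{10}$, let $G$ be the ten-dimensional Newton constant, and measure $T$ with respect to $\tilde t$. We choose a radial coordinate $\chi$ that vanishes at infinity, such that $\sqrt{-g}\,g^{\chi\chi}$ integrated over the compact directions equals $4\pi T\cA$. Near the horizon, $\chi$ equals $4\pi Tr_*$ up to a smooth function, where $r_*$ is the tortoise coordinate. At leading order $\chi=\ln f$.

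For static $\psi(\chi)$, with primes denoting $d/d\chi$, the quadratic action is
\begin{gather}\label{quad}
S^{(2)}=\frac{4\pi T\cA}{16\pi G}\int d\tilde t\,d\chi\left(-\frac12\psi'^2+\cL_2\right),\\
\cL_2=C_1\psi''^2+C_2\psi'\psi''+C_3\psi'^2+C_4\psi\psi''+C_5\psi\psi'+C_6\psi^2 .\nonumber
\end{gather}
The $C_i$ come from $L_8$ and may be evaluated on (\ref{lift}). At infinity they vanish at least as fast as $u^{3/2}$.

To find their behaviour at the horizon, note that $L_8$ is built from $\psi$, $\nabla\psi$ and $\nabla\nabla\psi$ with smooth coefficients. The invariants with singular coefficients are
\[
\Box\psi\propto\frac{\psi''}{f},\qquad(\nabla\psi)^2\propto\frac{\psi'^2}{f},
\]
and the square of the traceless part of $\nabla\nabla\psi$ in the $(\tilde t,r)$ plane, which is proportional to $(\psi''-\psi'+O(f)\psi')^2/f^2$. The measure supplies one power of $f$. It follows that $C_1,C_2,C_3$ have at most simple poles in $f$, that $C_2+2C_3$ and $C_4$ are regular, and that $C_5,C_6=O(f)$. Since $f'=f$, the combination
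\begin{equation}
\tilde C=C_3-\tfrac12C_2'
\end{equation}
is regular. Its horizon value is $[C_3]_0$, where $[\ \cdot\ ]_0$ denotes the constant term in the expansion about $f=0$.

\subsection{The correlator at low frequency}

The ingoing solution is $e^{-i\omega(\tilde t+r_*)}$ times a function smooth at the horizon. The reflection $(t,x,y)\to-(t,x,y)$ preserves the metric and the lattice, so the wave equation contains only even powers of $\omega$. To first order in $\omega$ the solution is therefore built from static solutions,
\begin{equation}
\psi=e^{-i\omega\tilde t}\left(\psi_{\rm reg}-\frac{i\omega}{4\pi T}\,\psi_{\rm log}\right).
\end{equation}
Here $\psi_{\rm reg}$ and $\psi_{\rm log}-\chi\,\psi_{\rm reg}$ are smooth at the horizon, and we normalize $\psi_{\rm reg}(0)=1$, $\psi_{\rm log}(0)=0$. The retarded function is read off from the radial momentum at the boundary, where $\cL_2$ is negligible. Equation (\ref{kubo2}) then gives
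\begin{equation}\label{xiA}
\xi L_z=\frac{\cA}{16\pi G}\,\psi_{\rm log}'(0).
\end{equation}

The leading order solutions have $\psi''=0$, so $C_1$ does not enter the static equation at first order. In terms of $\tilde\psi=(1+C_4)\psi$ this equation is
\begin{equation}\label{static}
\left[(1-2\tilde C)\,\tilde\psi'\right]'+(2C_6-C_5')\,\tilde\psi=0 .
\end{equation}
Integrating it twice, we obtain the horizon value of the regular solution,
\begin{equation}
\tilde\psi_{\rm reg}(-\infty)=1-\int_{-\infty}^0d\chi\,(C_5+2\chi C_6).
\end{equation}
The Wronskian $(1-2\tilde C)(\tilde\psi_{\rm reg}\tilde\psi_{\rm log}'-\tilde\psi_{\rm log}\tilde\psi_{\rm reg}')$ is constant. It equals $\psi_{\rm log}'(0)$ at the boundary and $(1-2[C_3]_0)\,\tilde\psi_{\rm reg}(-\infty)^2$ at the horizon.

The entropy is given by Wald's formula \cite{Wald}. Writing $K_{IJ}=R^{IJ}{}_{IJ}$ (no sum) for the sectional curvatures, it reads
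\begin{equation}
sL_z=\frac{\cA}{4G}(1+\delta_W),\qquad \delta_W=\frac12\frac{\partial L_8}{\partial K_{tr}}\bigg|_{r_0}.
\end{equation}
The corrected area cancels in the ratio, and we obtain
\begin{equation}\label{offshell}
4\pi\frac\xi s=1-2[C_3]_0-\delta_W-2\int_{-\infty}^0d\chi\,(C_5+2\chi C_6).
\end{equation}

\subsection{A family of Ricci-flat metrics}

The separate terms of (\ref{offshell}) depend on how $L_8$ is continued away from Ricci-flat metrics. We now rewrite their sum in a form that does not.

The static solution $\psi=\psi_0+\beta\chi$, with its backreaction included, is the Ricci-flat metric \cite{XZ}
\begin{gather}\label{family}
ds_{11}^2=e^{\psi/6}\left[-f^{1+g}dt^2+dx^2+f^{-g/6}\left(\frac{dr^2}{f}+r^2d\Omega_7^2\right)\right]+e^{-4\psi/3}dy^2,\\
\psi=\psi_0+\beta\ln f,\qquad \beta=12\gamma,\qquad g=-\frac{864}{7}\gamma^2+O(\gamma^4).\nonumber
\end{gather}
Its Riemann tensor is diagonal. Let $\sigma$ label a direction on the sphere, let $h_I$ be the scale factors, and let a dot denote the derivative with respect to proper radial distance. Then
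\[
K_{rI}=-\frac{\ddot h_I}{h_I},\qquad K_{IJ}=-\frac{\dot h_I\dot h_J}{h_Ih_J},\qquad K_{\sigma\sigma'}=\frac{1-\dot h_\sigma^2}{h_\sigma^2}.
\]
We measure curvatures in units of $w=e^{-\psi/6}f^{g/6}u/r^2$ and set $v=3u/f$. In these units $\dot h_I/h_I=\sqrt{3v}\,p_I$, where
\begin{equation}
p_t=1+2\gamma+g,\qquad p_x=2\gamma,\qquad p_y=-16\gamma,\qquad p_\sigma=\frac1v+2\gamma-\frac g6 .
\end{equation}
For $i=x,y,\sigma$ we write $K_{ri}=B_i+Y_i$ and $K_{ti}=B_i-Y_i$. At order $\gamma^2$ we shall need only the terms with a pole at the horizon. We find
\begin{equation}\label{table}
\begin{array}{c|rrr}
 &\ 1&\ \gamma&\ \gamma^2v\\ \hline
a\equiv K_{tr}&21&42&432\\
b\equiv B_\sigma&-3&15&-6\\
c\equiv K_{\sigma\sigma'}&1&-12&-12\\
B_x&0&21&-6\\
B_y&0&-168&-384\\
K_{x\sigma}&0&-6&-12\\
K_{y\sigma}&0&48&96\\
K_{xy}&0&0&96
\end{array}
\end{equation}
together with
\begin{equation}\label{Y}
Y_x=Y_\sigma=-\tfrac18Y_y=3\gamma\left(\frac6f+1\right)+O(\gamma^2).
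\end{equation}
One can verify the Ricci-flatness conditions $\sum_JK_{IJ}=0$ column by column.

The only components of $\nabla k$ are $\nabla_rk_I=k^I\dot h_I$ for $I=t,x,y$. Let $\vt_I$ be the square of this component divided by $k^2$, with a minus sign for $I=t$, again in units of $w$. To the same accuracy,
\begin{gather}\label{theta}
\vt_t=-9\mu\,(1+4\gamma),\qquad \vt_x=12\gamma^2v\,\frac\mu u,\qquad \vt_y=768\gamma^2v\,(1-\mu),\\
\mu=\frac{m^2u\,e^{3\psi/2}}{m^2u\,e^{3\psi/2}+n^2\tau^2}.\nonumber
\end{gather}

Now let $\cL$ be the density of $L_8$ on (\ref{family}), normalized as in (\ref{quad}). If we set $g=0$ by hand, its quadratic part is $\cL_2$. In that case the coefficient of $\beta^2$ has constant term $[C_3]_0$, and the coefficient of $\psi_0\beta$ is $C_5+2\chi C_6$.

Restoring $g$ affects only the order $\beta^2$. Because of the factor $f$ in the measure, it can change the constant term only through poles in the curvature. The terms linear in $g$ have poles only in $Y_\sigma$ and $K_{tr}$. The former does not contribute linearly, since the background tensors $R_{IJKL}$ and $\nabla_Ik_J$ are boost invariant in the $(t,r)$ plane. The latter is
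\[
\delta K_{tr}=-\tfrac72\,gvw=432\gamma^2vw=\tfrac14(\nabla\psi)^2 .
\]
It adds $\frac12\delta_W(\nabla\psi)^2$ to $L_8$ at the horizon, and hence $\frac12\delta_W$ to $[C_3]_0$. This is precisely the combination that appears in (\ref{offshell}). Therefore
\begin{equation}\label{master}
4\pi\frac\xi s=1-\left[\partial_\beta^2\cL\right]_0-2\int_{-\infty}^0d\chi\;\partial_{\psi_0}\partial_\beta\cL,
\end{equation}
with the derivatives taken at $\psi_0=\beta=0$. This formula involves $L_8$ only on Ricci-flat metrics.

\subsection{Evaluation of the action}

At leading order, $4\pi T\cA=6r_0^6$ per unit coordinate volume, and $dr=rf\,d\chi/(6u)$. Using (\ref{eps11}), and with $\Lambda$ in units of $w^4$, we have
\begin{equation}\label{density}
\cL=\frac{\epsilon}{576}\,f\,u^3e^{3\psi/2}\sum_{(m,n)\neq0}\frac{\Lambda}{(m^2u\,e^{3\psi/2}+n^2\tau^2)^{3/2}} .
\end{equation}
Here we have dropped terms of order $\gamma^2$ without poles, which do not contribute to (\ref{master}).

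The supertrace is evaluated in appendix A and expanded in appendix B. With $\vt=-9\mu$, the result is
\begin{equation}\label{expansion}
\Lambda=\Lambda_0+\gamma\Lambda_1+\gamma^2\left[9\Big(\frac6f+1\Big)^2\Lambda_Y+v\Lambda_2+v\Big(\frac{12\mu}u+768(1-\mu)\Big)\Lambda_\vt\right],
\end{equation}
where
\begin{align}\label{polys}
\Lambda_0&=193032+94248\,\vt+15435\,\vt^2+\tfrac{2205}2\vt^3+\tfrac{945}{32}\vt^4,\nonumber\\
\Lambda_1&=-967680+677880\,\vt+176400\,\vt^2+15435\,\vt^3+\tfrac{945}2\vt^4,\nonumber\\
\Lambda_2&=9217152+5119632\,\vt+612360\,\vt^2+22680\,\vt^3,\\
\Lambda_Y&=21504+8820\,\vt+540\,\vt^2,\nonumber\\
\Lambda_\vt&=5040+10080\,\vt+2205\,\vt^2+\tfrac{945}8\vt^3.\nonumber
\end{align}

\section{The ratio of bulk viscosity to entropy density}

We now assemble $\xi/s$, expand it in the two regimes, and check the calculation.

\subsection{$\xi/s$ at arbitrary string coupling}

All the lattice sums reduce to derivatives of
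\begin{equation}
Z(u)=\sum_{(m,n)\neq0}\frac1{(m^2u+n^2\tau^2)^{3/2}}.
\end{equation}
Up to a power, this is the Eisenstein series $E_{3/2}$ at the local string coupling. Let $\cD=u\,d/du$. Differentiating a term of the sum $l$ times shows that, inside the sum,
\begin{equation}\label{rule}
\vt^l\ \to\ \frac{18^l}{(2l+1)!!}\,\cD(\cD-1)\cdots(\cD-l+1).
\end{equation}
We denote the image of a polynomial under this rule by a hat. It is also clear from (\ref{density}) that $\partial_\psi$ acts on the sum as $\frac32(1+\cD)$.

Consider first the constant term in (\ref{master}). For any smooth $F$,
\[
\left[9f\Big(\frac6f+1\Big)^2u^3F(u)\right]_0=-(864+324\,\cD)F\big|_{u=1}.
\]
The simple poles in (\ref{expansion}) give $3\Lambda_2+3(768+84\vt)\Lambda_\vt$. Since $\beta^2=144\gamma^2$, we obtain
\[
\left[\partial_\beta^2\cL\right]_0=\frac{\epsilon}{288}\,P_2(\cD)Z\big|_{u=1},\qquad
P_2=-\Big(6+\frac94\cD\Big)\hat\Lambda_Y+\frac1{48}\big(\Lambda_2+(768+84\vt)\Lambda_\vt\big)^{\wedge}.
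\]
For the integral in (\ref{master}) we define $P_0=\hat\Lambda_0$ and $P_1=\hat\Lambda_1/8$. Explicitly,
\begin{align}\label{P}
P_0(\cD)&=193032+334881\,\cD+\tfrac{371547}2\cD^2+41553\,\cD^3+\tfrac{6561}2\cD^4,\nonumber\\
P_1(\cD)&=-120960+207090\,\cD+226962\,\cD^2+67797\,\cD^3+6561\,\cD^4,\\
P_2(\cD)&=143640+499311\,\cD+\tfrac{943569}2\cD^2+181521\,\cD^3+\tfrac{45927}2\cD^4.\nonumber
\end{align}
Using $f\,d\chi=-du$, we arrive at our main result:
\begin{align}\label{main}
4\pi\frac\xi s=1-\frac\epsilon{288}\bigg\{&P_2(\cD)Z\Big|_{u=1}+\int_0^1du\,u^3\,(1+\cD)P_1(\cD)Z\nonumber\\
&+\frac94\int_0^1du\,u^3\ln(1-u)\,(1+\cD)^2P_0(\cD)Z\bigg\}.
\end{align}
The integrals converge because $Z=O(u^{-3/2})$ at small $u$. Since $\epsilon=\tau/(32\pi^2N)$, the correction is $1/N$ times a function of $\tau$ alone.

\subsection{The D1-brane and the fundamental string}

If $Z$ is replaced by $u^\kappa$, the braces in (\ref{main}) become
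\begin{equation}\label{X}
X(\kappa)=P_2(\kappa)+\frac{1+\kappa}{4+\kappa}P_1(\kappa)-\frac94\,\frac{(1+\kappa)^2}{4+\kappa}\,H_{4+\kappa}\,P_0(\kappa),
\end{equation}
where $H_j$ is the harmonic number. We shall need
\[
H_{5/2}=\tfrac{46}{15}-2\ln2,\qquad H_{7/2}=\tfrac{352}{105}-2\ln2,\qquad H_4=\tfrac{25}{12}.
\]
Poisson resummation on $m$ or on $n$ gives
\begin{align}
Z&=\frac{2\zeta(3)}{u^{3/2}}+\frac{2\pi^2}{3\tau^2u^{1/2}}+\dots&&(\tau\gg\sqrt u),\label{Zlarge}\\
Z&=\frac{2\zeta(3)}{\tau^3}+\frac{2\pi^2}{3\tau u}+\dots&&(\tau\ll\sqrt u),\label{Zsmall}
\end{align}
where the omitted terms are exponentially small. The two terms in each line are the tree-level and one-loop contributions in the corresponding frame. The values we need are
\begin{equation}\label{values}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\kappa&P_0&P_1&P_2&X\\ \hline
-\frac32&-\frac{477855}{32}&-\frac{1864485}{16}&-\frac{1286145}{32}&-\frac{4212621}{640}-\frac{860139}{128}\ln2\\
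-\frac12&\frac{2145465}{32}&-\frac{2813265}{16}&-\frac{298377}{32}&-\frac{2258091}{32}+\frac{2758455}{128}\ln2\\
0&193032&-120960&143640&-\frac{902475}{8}\\
-1&5652&-162324&-42444&-42444
\end{array}
\end{equation}

In regime $(i)$, the expansion (\ref{Zlarge}) holds on the whole interval $0<u\le1$. Hence
\begin{equation}
4\pi\frac\xi s=1-\frac{\zeta(3)}{144}X(-\tfrac32)\,\epsilon-\frac{\pi^2}{432}X(-\tfrac12)\,\frac\epsilon{\tau^2},
\end{equation}
which is (\ref{res1}).

In regime $(ii)$, the expansion (\ref{Zsmall}) fails only for $u\lesssim\tau^2$. This region contributes $O(\tau^5)$ to the braces in (\ref{main}). Hence
\begin{equation}
4\pi\frac\xi s=1-\frac{\zeta(3)}{144}X(0)\,\frac\epsilon{\tau^3}-\frac{\pi^2}{432}X(-1)\,\frac\epsilon\tau+O(\epsilon\tau^5),
\end{equation}
which is (\ref{res2}) by (\ref{params}) and (\ref{sdual}).

\subsection{The dispersion relation of the sound mode}

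To complete (\ref{sound}) we need the equation of state. As in \cite{HILW1}, the shift of the free energy at fixed $T$ and $N$ is given by $L_8$ on the uncorrected solution. In our normalization it is $-TsL_z\int d\chi\,\cL$. The leading order pressure is $P^{(0)}=Ts/3\propto T^3$, so
\begin{equation}
P=P^{(0)}\left[1+\frac\epsilon{192}\int_0^1du\,u^3P_0(\cD)Z\right].
\end{equation}
In the planar limit the bracket is $1-\frac{31857}{512}\zeta(3)\epsilon$. Since $\epsilon\propto T^{3/2}$, this gives
\begin{equation}
v_s^2=\frac12+\frac{286713}{8192}\,\zeta(3)\,\epsilon .
\end{equation}
The dispersion relation of \cite{DMW} is therefore corrected to
\begin{equation}
\omega\simeq\pm\frac q{\sqrt2}\left[1+0.429\Big(\frac T{\sqrt\lambda}\Big)^{3/2}\right]
-\frac{iq^2}{8\pi T}\left[1+0.957\Big(\frac T{\sqrt\lambda}\Big)^{3/2}\right].
\end{equation}
In regime $(ii)$, the two terms of (\ref{Zsmall}) shift the pressure by a constant and by a multiple of $T^3$. Neither changes $v_s$.

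In supergravity one has $4\pi\xi/s=2(1-v_s^2)$, a consequence of the hidden conformal structure of the solution \cite{KS}. We see that this relation fails at order $\alpha'^3$. In both regimes the left hand side is the larger.

\subsection{Cross checks}

\noindent\emph{(i) The D0-brane}

\smallskip\noindent
The lift of the black D0-brane has an 8-sphere, with $(a,b,c)=(28,-\frac72,1)$ and $\vt=-\frac{49}4$. The formulae of appendix B give $(W,U,V)=(544320,\,36330,\,7280)$. Equation (\ref{single}) then gives
\[
48\Lambda=-\frac{1633622445}{512}.
\]
This is the value found in \cite{HILW1} by decomposing each field into representations.

\medskip
\noindent\emph{(ii) The shear viscosity of the D3-brane}

\smallskip\noindent
The lift of the black D3-brane is (\ref{lift}) with $u=r_0^4/r^4$, a 5-sphere, and three directions $y_1,y_2,y_3$. The tree-level term has $\mu=1$, and
\[
(a,b,c)=(10,-2,1),\qquad\vt=-4,\qquad\cL=\frac{\zeta(3)}{128\lambda^{3/2}}\,fu^2\Lambda .
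\]
Here $(W,U,V)=(13140,\,1830,\,950)$, so $\Lambda=180$. The relative correction to the free energy is then $\frac{15}8\zeta(3)\lambda^{-3/2}$, in agreement with \cite{GKT}.

For the shear mode we replace $dy_1^2+dy_2^2$ by $f^\beta dy_1^2+f^{-\beta}dy_2^2$ and include the backreaction. This gives $Y_1=-Y_2=\beta(4/f+1)$. The poles of order $\beta^2$ that enter $\Lambda$ are $\delta a=\delta K_{12}=4\beta^2u/f$. From appendix B,
\[
\delta\Lambda=-40\,(Y_1^2+Y_2^2)-720\,\delta a .
\]
The constant term of $fu^2\delta\Lambda$ is $(1920-2880)\beta^2=-960\beta^2$. The integral in (\ref{master}) vanishes, since a constant shear leaves $\cL$ unchanged. We obtain $4\pi\eta/s=1+15\zeta(3)\lambda^{-3/2}$, which is (\ref{n4}). This check involves every power of $\vt$ up to the third, and so tests the Ramond-Ramond terms.

\medskip
\noindent\emph{(iii) The fundamental string from the sigma model}

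\smallskip\noindent
The coefficient $X(0)$ involves only Neveu-Schwarz fields. It can be computed without (\ref{action}) from the string frame Lagrangian $\frac18\zeta(3)\alpha'^3e^{-2\phi}W$ \cite{GVZ,Garousi}. Here $W$ is the quartic (\ref{W}) in the ten-dimensional Riemann tensor, and there are no derivatives of the dilaton.

The string frame metric is $e^{-\psi/2}ds_{10}^2$. Its curvatures follow from (\ref{table}) and (\ref{Y}) by deleting the direction $y$ and sending $\gamma\to-3\gamma$ at fixed $g$. The poles become $(\delta a,\delta b,\delta c)=(432,-54,-108)\gamma^2v$. The prefactor in (\ref{density}) and $P_0(0)$ are unchanged. Using (\ref{dW}) and (\ref{YY}), we find $P_1(0)=362880$ and
\begin{align*}
P_2(0)={}&-6\cdot9\,(252+5124)\\
&+\tfrac1{48}\,(432\cdot19656+54\cdot119952+108\cdot504)=22680 .
\end{align*}
Both numbers differ from those in (\ref{values}), as expected for actions related by a field redefinition. The combination $P_2(0)+\frac14P_1(0)$ that enters $X(0)$ agrees:
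\[
22680+90720=113400=143640-30240 .
\]
This tests the residue and the radial integral in (\ref{master}) against each other.

\section{Conclusions}

We have evaluated the bulk viscosity of the D1-brane theory at order $\alpha'^3$, throughout the range $\sqrt\lambda N^{-1}\ll T\ll\sqrt\lambda$. The value $\xi/s=1/4\pi$ is exceeded in both regimes of (\ref{regimes}). The planar correction grows as $T^{3/2}$ toward the perturbative Yang-Mills region. The tree-level correction for the fundamental string grows as $T^{-3}$ toward the symmetric orbifold. At the crossover the correction is of order $1/N$ and is given by (\ref{main}). We have not determined its sign for $\tau$ of order one.

In supergravity, $\xi/s$ is unchanged when the sphere is replaced by a Sasaki-Einstein manifold \cite{DMW}. The Weyl tensor of that manifold enters the supertrace (\ref{Lambda}), so our result need not carry over. It would be interesting to see how much of this universality survives. The formula (\ref{master}) and the appendices can also be adapted to the other D$p$-branes, whose lifts have diagonal curvature.

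\appendix

\section{The supertrace for diagonal curvature}

We evaluate (\ref{Lambda}) for a Ricci-flat diagonal Riemann tensor, when every component of $\nabla k$ has one index along $r$. We work in Euclidean signature and continue the result.

Let $F=\sum_{I<J}F_{IJ}J^{IJ}$ have skew eigenvalues $x_1,\dots,x_5$, and let $e_j$ be the elementary symmetric polynomials in the $x_i^2$. For $x_5=0$, $\Str\,e^F$ is the character of the graviton multiplet, $\prod2\sin\frac14(x_1\pm x_2\pm x_3\pm x_4)$. An invariant polynomial of degree at most eight is determined by its values at $x_5=0$. Thus in general $\Str\,e^F$ begins at eighth order with $Q/256$, where
\begin{equation}
Q=(e_1^2-4e_2)^2-64\,e_4 .
\end{equation}

The ordering of eight generators inside $\Str$ is immaterial, and $E=-\sum_{I<J}K_{IJ}(J^{IJ})^2$. At this order $\Str\,e^{A-E/2}$ is therefore $\langle Q\rangle/256$. The average is taken by Wick's theorem over independent variables $F_{IJ}$, with variance $K_{IJ}$ and mean $\nabla_Ik_J/|k|$. Let $Q_l$ be the part of $\langle Q\rangle$ of degree $l$ in the $\vt_I$. Comparing with
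\[
48\Lambda=\Str\,(E^4-12E^3A^2+30E^2A^4-28EA^6+9A^8),
\]
we find
\begin{equation}\label{LQ}
\Lambda=\frac1{32}\sum_{l=0}^4(2l+1)!!\,Q_l .
\end{equation}

Regard the pairs $IJ$ as edges of a graph. In each monomial of $Q$, every vertex has even valence. Edges that do not end on $r$ have zero mean and must occur an even number of times. The same is then true of the edges that end on $r$. So we need only the part of $Q$ that is polynomial in $z_{IJ}=F_{IJ}^2$.

Let $M_j(z)$ be the sum of products over sets of $j$ disjoint edges, and let ${\cal C}(z)$ be the sum of products over 4-cycles. Since $e_j$ is a sum of squared Pfaffians, the part we need is
\begin{equation}
Q_{\rm even}=\Omega^2+64\,{\cal C}-64\,M_4,\qquad \Omega=M_1^2-4M_2=\sum_{e,e'}\eta_{ee'}z_ez_{e'} .
\end{equation}
Here $\eta_{ee'}=1$ if the edges share a vertex or coincide, and $\eta_{ee'}=-1$ otherwise.

The cumulants of $z_e$ are $\kappa_{j,e}=2^{j-1}(j-1)!\,K_e^{j-1}(K_e+j\vt_e)$. Here $\vt_e=\vt_I$ on the edge $rI$, and $\vt_e=0$ on all other edges. The polynomials ${\cal C}$ and $M_4$ are linear in each $z_e$, so their averages are their values at $z=\kappa_1$. With $\rho=\eta\kappa_1$, we have
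\begin{align}
\langle\Omega\rangle&=\kappa_1\cdot\rho+\sum_e\kappa_{2,e},\\
\langle\Omega^2\rangle-\langle\Omega\rangle^2&=\sum_e\left(4\rho_e^2\kappa_{2,e}+4\rho_e\kappa_{3,e}+\kappa_{4,e}\right)+2\Big(\sum_e\kappa_{2,e}\Big)^2 .\nonumber
\end{align}
Let $\Theta=\sum_I\vt_I$. Ricci-flatness gives
\[
\rho_{rI}=-2K_{rI}+\Theta,\qquad \rho_{IJ}=-2K_{IJ}-\Theta+2\vt_I+2\vt_J\quad(I,J\neq r),
\]
and hence $\langle\Omega\rangle=\Theta^2$. We define
\[
S_j=\sum_{I<J}K_{IJ}^j,\qquad D_I=\sum_JK_{IJ}^2,\qquad \Delta=\sum_{I,J,L}K_{IJ}^2K_{JL}K_{LI},
\]
and write $K^2$, $K^4$ for matrix powers. Collecting powers of $\vt_I$, we obtain
\begin{align}\label{Ql}
Q_0&=16S_4+8S_2^2+64\,{\cal C}(K)-64\,M_4(K),\nonumber\\
Q_1&=64\sum_I\vt_IU_I,\nonumber\\
Q_2&=8\Theta^2S_2+32\,\Theta\sum_I\vt_I(2K_{rI}^2-D_I)+32\sum_{I,J}\vt_I\vt_J\left(K_{IJ}^2+(K^2)_{IJ}\right),\nonumber\\
Q_3&=16\,\Theta^2\sum_I\vt_IK_{rI},\qquad Q_4=\Theta^4 .
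\end{align}
In the second line,
\begin{equation}\label{U}
U_I=K_{rI}^3+\frac12S_2K_{rI}+\sum_{J,L\neq r,I}K_{rJ}K_{JL}K_{LI}-M_3^{(rI)},
\end{equation}
where $M_3^{(rI)}$ is $M_3(K)$ with the vertices $r$ and $I$ deleted.

It remains to simplify $Q_0$. Counting closed walks gives $8\,{\cal C}={\rm tr}K^4-2\sum_ID_I^2+2S_4$. Next, $\sum_jM_j$ is the Gaussian average of $\prod_I(1+X_I)$ with covariance $K_{IJ}$. Its logarithm is a sum of connected graphs, with a factor $(-1)^{j-1}(j-1)!$ for each vertex of valence $j$. Graphs with a vertex of valence one vanish by Ricci-flatness. The remaining graphs give
\[
M_4=\tfrac18S_2^2+\tfrac32S_4-\tfrac34\sum_ID_I^2-\Delta+\tfrac18{\rm tr}K^4 .
\]
Thus $Q_0=32W$, where
\begin{equation}\label{W}
W=\sum_ID_I^2-2S_4+2\Delta .
\end{equation}
This is the usual quartic invariant \cite{GKT}, written without Ricci contractions.

When only $\vt_t=\vt$ is non-zero, (\ref{LQ}) reduces to
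\begin{equation}\label{single}
\Lambda=W+6U\vt+\frac{15}4V\vt^2+\frac{105}2a\,\vt^3+\frac{945}{32}\vt^4,
\end{equation}
with $U=U_t$ and $V=S_2+8a^2$.

\section{Expansion about the black brane}

Consider a background with a $d$-sphere and some flat directions. Its non-zero curvatures are $K_{tr}=a$, $K_{t\sigma}=K_{r\sigma}=b$ and $K_{\sigma\sigma'}=c$. Equations (\ref{U}) and (\ref{W}) give
\begin{align}\label{abc}
W&=8d\,(a^2b^2+ab^3)+2d^2b^4+8d(d-1)(b^3c+b^2c^2)+3d(d-1)(d-2)c^4,\nonumber\\
S_2&=a^2+2d\,b^2+\tfrac12d(d-1)c^2,\\
U&=a^3+\tfrac12aS_2+d(d-1)b^2c-15\tbinom d6c^3 .\nonumber
\end{align}
For $d=7$ and $(a,b,c)=(21,-3,1)$ we find $S_2=588$ and $(W,U,V)=(193032,\,15708,\,4116)$. Substituting in (\ref{single}) gives $\Lambda_0$.

\medskip
\noindent\emph{(i) Terms linear in the boost invariant curvatures}

\smallskip\noindent
Edges that end on a flat direction enter $W$ and $S_2$ only at second order. They enter $U$ linearly, through $M_3$. The coefficient is $-15\binom d5c^2$ for each $K_{x\sigma}$, and $-3\binom d4c^2$ for each $K_{xy}$. For $d=7$ we therefore have
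\begin{align}\label{dW}
\delta W&=19656\,\delta a-119952\,\delta b-504\,\delta c,\nonumber\\
\delta U&=2058\,\delta a-1134\,\delta b+504\,\delta c-315\,\delta(K_{x\sigma}+K_{y\sigma})-105\,\delta K_{xy},\\
\delta V&=378\,\delta a-84\,\delta b+42\,\delta c .\nonumber
\end{align}
The last two columns of (\ref{table}) give
\begin{align*}
(\delta W,\delta U,\delta V,\delta a)&=(-967680,\ 50148,\ 14112,\ 42)\,\gamma,\\
(\delta W,\delta U,\delta V,\delta a)&=(9217152,\ 853272,\ 163296,\ 432)\,\gamma^2v .
\end{align*}
Inserting the first line in (\ref{single}), together with $\delta\vt=4\gamma\vt$, gives $\Lambda_1$. The second line gives $\Lambda_2$. Terms quadratic in the first order variations have no pole and are not needed.

For the D3-brane of section 5.4, the same formulae give $(\delta W,\delta U,\delta V)=(2880,460,180)\,\delta a$ when $\delta K_{12}=\delta a$. Thus $\delta\Lambda=-720\,\delta a$.

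\medskip
\noindent\emph{(ii) Terms quadratic in $Y$}

\smallskip\noindent
The expression (\ref{single}) is symmetric under the exchange of $t$ and $r$, and so is even in $Y$. The building blocks of $W$ change by
\begin{gather*}
\delta D_{r,t}=\pm2\sum_iB_iY_i+\sum_iY_i^2,\qquad\delta D_i=2Y_i^2,\qquad\delta S_4=12\sum_iB_i^2Y_i^2,\\
\delta\Delta=-2a\sum_i(a+2B_i)Y_i^2+2d(d-1)\,c\,(c+6b)Y_\sigma^2 .
\end{gather*}
Here $i$ runs over all directions other than $t$ and $r$. It follows that
\begin{align}\label{YY}
\delta W&=4d\,b^2\sum_{\rm flat}Y_i^2+4d\left[(3d-4)b^2-2ab+2(d-1)c^2+6(d-1)bc\right]Y_\sigma^2,\nonumber\\
\delta U&=a\sum_iY_i^2-d(d-1)\,c\,Y_\sigma^2,\qquad\delta V=2\sum_iY_i^2 .
\end{align}
For $d=7$, the first line is $252\sum_{\rm flat}Y_i^2+5124\,Y_\sigma^2$. Equation (\ref{Y}) gives $\sum_{\rm flat}Y_i^2=65Y_\sigma^2$ and $\sum_iY_i^2=72Y_\sigma^2$. Hence $(\delta W,\delta U,\delta V)=(21504,\,1470,\,144)\,Y_\sigma^2$, which gives $\Lambda_Y$.

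For the D3-brane, each flat direction contributes $(80-240+120)Y_i^2=-40Y_i^2$ to $\Lambda$.

\medskip
\noindent\emph{(iii) Terms linear in $\vt_x$ and $\vt_y$}

\smallskip\noindent
These quantities are already of order $\gamma^2$, so their coefficients are needed only on the background. For $d=7$, equation (\ref{U}) gives
\[
U_x=U_y=-105c^3-315bc^2=840 .
\]
From (\ref{Ql}), with $D_t=504$, the derivatives of $Q_2$, $Q_3$ and $Q_4$ with respect to $\vt_x$ or $\vt_y$ are
\[
(16S_2-32D_t+64a^2)\,\vt=21504\,\vt,\qquad32a\,\vt^2,\qquad4\vt^3 .
\]
Substituting these in (\ref{LQ}) gives $\Lambda_\vt$, and completes the derivation of (\ref{expansion}).

\end{document}
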